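\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\kF}{\mathcal{F}}
\newcommand{\kI}{\mathcal{I}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lin}{[\![}
\newcommand{\rin}{]\!]}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{assum}[lem]{Assumption}
\newtheorem{defin}[lem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{The almost sure localization set of a vertex reinforced random walk on $\Z$ with sub-linear weight}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the vertex reinforced random walk on $\Z$ for the sub-linear, regularly varying weights considered by Basdevant, Schapira and Singh, and we prove their conjecture on the almost sure size of the localization set. We also show that the walk is recurrent whenever it does not localize and that, in both cases, it spends asymptotically all of its time on three sites. Finally, every integer $N\ge5$ is the almost sure size of the localization set for some weight in this class. The even values were expected to be impossible.
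\end{abstract}

\noindent{\small{\bf A.M.S. Classification.} 60K35}

\section{Introduction}

Given a positive function $w$, the vertex reinforced random walk (VRRW) with weight $w$ is the nearest neighbour process on $\Z$ which starts from $0$ and moves according to
$$
\pp\{X_{n+1}=X_n\pm1\mid X_0,\ldots,X_n\}=\frac{w(Z_{X_n\pm1}(n))}{w(Z_{X_n-1}(n))+w(Z_{X_n+1}(n))}.
$$
Here $Z_x(n)$ counts the visits to $x$ up to time $n$. We are interested in the set $R$ of sites visited infinitely often. The walk \emph{localizes} when $R$ is finite and non-empty.

The model goes back to Pemantle \cite{P}. For a linear weight, Pemantle and Volkov \cite{PV} proved that $|R|=5$ with positive probability, and Tarr\`es \cite{T1,T2} that this holds almost surely. Faster growing weights can lead to $|R|=2$ or $|R|=4$, but no non-decreasing weight leads to $|R|=3$, see \cite{BSS1,V}. Weights of order $n^\alpha$ with $\alpha<1$ do not localize \cite{V}, and they give a recurrent walk when $\alpha<1/2$ \cite{CK,S}. Between these powers and the linear weight lies the following class, studied by Basdevant, Schapira and Singh \cite{BSS2}.

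\begin{assum}\label{ass}
The function $w:[0,\infty)\to(0,\infty)$ is continuous and non-decreasing. The function $\ell(x):=x/w(x)$ is slowly varying, eventually non-decreasing, and tends to infinity.
\end{assum}

Their results are expressed in terms of
$$
W(x):=\int_0^x\frac{du}{w(u)},\qquad \phi:=w\circ W^{-1},\qquad G(f)(x):=\int_0^x\frac{\phi(f(u))}{\phi(u)}\,du,
$$
and of the indexes
$$
i_\eta(w):=\inf\{n\ge2: G^{(n-1)}(\eta\,\Id)\text{ is bounded}\},\qquad i_\pm(w):=\lim_{\eta\to\frac12^\pm}i_\eta(w),
$$
where $\eta\in(0,1)$ and $G^{(n)}$ is the $n$-th iterate of $G$. The index $i_\eta(w)$ is non-decreasing in $\eta$, and $i_-(w)\le i_+(w)\le i_-(w)+1$ \cite[Proposition 2.6]{BSS2}. The main theorem of \cite{BSS2} says that the walk localizes if and only if these indexes are finite. In that case $|R|>i_-(w)+1$ almost surely, and
\begin{equation}\label{conj}
2i_-(w)+1\le|R|\le2i_+(w)+1
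\end{equation}
with positive probability. It is conjectured there that \eqref{conj} holds almost surely. For an example with infinite indexes, it is also conjectured that the walk is recurrent and yet concentrates on three sites. Our main result proves both conjectures.

\begin{theo}\label{main}
Let $w$ satisfy Assumption \ref{ass}. Almost surely, there exist a site $x_*$ and $d_-,d_+\in\{i_-(w),i_+(w)\}$ such that
\begin{itemize}
\item[(i)] $R=\{x\in\Z: x_*-d_-\le x\le x_*+d_+\}$,
\item[(ii)] $Z_{x_*}(n)\sim n/2$ and $Z_{x_*-1}(n)\sim Z_{x_*+1}(n)\sim n/4$.
\end{itemize}
In particular, \eqref{conj} holds almost surely if $i_\pm(w)<\infty$, and $R=\Z$ almost surely otherwise.
\end{theo}

For the weights in the next statement, $i_\pm(w)=m+1$ by \cite[Proposition 1.5]{BSS2}.

\begin{cor}
Let $w$ satisfy Assumption \ref{ass} and $w(x)\sim x\exp(-\log^\alpha x)$, with $\frac{m-1}m<\alpha<\frac m{m+1}$ for some integer $m\ge1$. Then $|R|=2m+3$ almost surely.
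\end{cor}

When the two indexes differ, Theorem \ref{main} allows $d_-\ne d_+$. This does happen.

\begin{theo}\label{even}
For every even $N\ge6$, there is a weight satisfying Assumption \ref{ass} for which $|R|=N$ almost surely. For $N=6$, it can be chosen such that
\begin{equation}\label{Jzero}
\int_0^\infty\frac{dx}{w(W^{-1}(2W(x)))}<\infty.
\end{equation}
\end{theo}

We add a few comments. The sizes on which a VRRW with non-decreasing weight can localize are thus exactly $2,4,5,6,7,\ldots$, which answers a question of \cite{BSS2}. The closest later work is that of Schapira \cite{Sch}, who gave a sufficient condition for $\pp\{|R|\in\{5,6\}\}>0$ and expected even sizes larger than $4$ to be impossible. Conjecture 1.1 of \cite{Sch} predicts in particular that a sub-linear weight satisfying \eqref{Jzero} localizes on five sites, so Theorem \ref{even} disproves it. We do not know whether $|R|$ can be random when $i_-(w)\ne i_+(w)$, nor whether the monotonicity of $\ell$ can be dropped.

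\medskip

Here is the strategy of the proof. We call an edge \emph{left-free} if the visits coming from its left have a negligible effect on it, and we define \emph{right-free} edges symmetrically. Free edges exist on both sides of the profile. Moving inwards from each side, we meet a first edge which is not free, called a left or a right \emph{peak}. The main step is to show that a left peak is always strictly to the right of a right peak. This forces all the edges to be free on each side of a single site $x_*$, and the local times can then be computed by iterating $G$.

To exclude the other positions of the peaks, we follow an idea of Tarr\`es \cite{T2}: we perturb finitely many clocks in a monotone time-line construction, and show that the two resulting walks cannot both behave badly. For a linear weight, the perturbation changes the ratios of local times by a constant factor. Here its direct effect is only of order $1/\ell$, and we have to prove that the dynamics amplifies it.

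\medskip

Section \ref{secpre} contains estimates on $W$ and $G$, and Section \ref{secclock} the time-line construction and the coupling. In Section \ref{secbar} we control the walk far from the origin. Peaks are studied in Sections \ref{secpeak} and \ref{secunst}. Theorems \ref{main} and \ref{even} are proved in Sections \ref{secmain} and \ref{seceven}.

\section{Preliminaries: estimates on $W$ and $G$}\label{secpre}

Assumption \ref{ass} is in force throughout. By standard results on regular variation \cite[Section 1.5]{BGT}, $W$ is slowly varying and, for fixed $s>1$,
\begin{equation}\label{RV}
\ell(x)=o(W(x)),\qquad \log x=o(W(x)),\qquad W(sx)-W(x)\sim\ell(x)\log s.
\end{equation}
Hence, as $x\to\infty$, we have $y\sim x$ if and only if $W(y)=W(x)+o(\ell(x))$. In particular $\phi(v+O(1))\sim\phi(v)$. The monotonicity of $\ell$ gives, for large $u$,
\begin{align}
W(u)-W(z)&\le\ell(u)\log(u/z)&&\text{if }0<z\le u,\label{Wlog}\\
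0\le\frac1{w(u)}-\frac1{w(u+z)}&\le\frac z{u\,w(u)}&&\text{if }z\ge0.\label{up}
\end{align}
Conversely, for fixed $\eps\in(0,1]$ and large $u$, regular variation gives
\begin{equation}\label{low}
\frac1{w(u)}-\frac1{w(u+z)}\ge\frac\eps{3w(u)}\qquad\text{if }z\ge\eps u.
\end{equation}
The first lemma is a variant of \cite[Lemma 2.3]{BSS2}.

\begin{lem}\label{lemint}
Let $a,K>0$ and suppose that $\ell$ is non-decreasing on $[k_0,\infty)$. If $H(u)\ge K\ell(u)$ and $H(u)\ge a(W(u)-W(k_0))$ on $[k_0,k]$, then
$$\int_{k_0}^ke^{-H/\ell}\,dW\le\frac2a\,e^{-K/2}\ell(k).$$
In particular, $\int_1^ke^{-aW/\ell}\,dW=o(\ell(k))$.
\end{lem}

\begin{proof}
Integrate the bound given by $H(u)/\ell(u)\ge K/2+a(W(u)-W(k_0))/(2\ell(k))$. For any $K$, the function $H=aW$ satisfies the hypotheses if $k_0$ is large, whence the last assertion.
\end{proof}

Since $w$ need not be smooth, \eqref{up} can be reversed only on average.

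\begin{lem}\label{lemblock}
Let $0\le V\le V^*$ be non-decreasing step functions with $V^*(u)=o(u)$, and let $k_0$ be large enough. If $k\ge2k_0$ and $m$ is a non-decreasing function with $0\le m\le V^*-V$ on $[k_0,k]$, then
$$\int_{k_0}^k\Big(\frac1{w(u+V(u))}-\frac1{w(u+V^*(u))}\Big)du\ge\frac17\int_{k_0}^{k/2}\frac{m(u)}{u\,w(u)}\,du.$$
\end{lem}

\begin{proof}
Fix a real $n\in[k_0,k/2]$, so that $m(n)\le n/2$, and set $F(z):=1/w(z)-1/w(z+m(n))$. On $[n,2n]$, the integrand on the left is at least $F(u+V(u))$. The map $u\mapsto u+V(u)$ is an injective piecewise translation, and the image of $[n,2n]$ covers $[n,2n]$ up to a set of measure at most $V(2n)=o(n)$. By \eqref{up}, $F\le m(n)/(nw(n))$ on this set. Moreover
$$\int_n^{2n}F\ge m(n)\Big(\frac1{w(3n/2)}-\frac1{w(2n)}\Big)=\Big(\frac16+o(1)\Big)\frac{m(n)}{w(n)}.$$
So $[n,2n]$ contributes at least $m(n)/(7w(n))$ to the left-hand side. Integrate this against $dn/n$ and use $\log2\le1$.
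\end{proof}

\begin{lem}\label{lemG}
Let $f,g\ge0$ be continuous, with $g\to\infty$ and $\limsup f/g<1$. If $G(g)$ is bounded, so is $G(f)$. Otherwise $G(f)=o(G(g))$.
\end{lem}

\begin{proof}
Since $W$ is slowly varying, $W^{-1}(f)=o(W^{-1}(g))$. Hence $\phi(f)=o(\phi(g))$.
\end{proof}

\section{Time-line construction and coupling}\label{secclock}

\subsection{The walk in continuous time}

We use the version of Rubin's construction \cite{D} due to Tarr\`es \cite{T2}. Let $(\xi^\pm_{x,j})_{x\in\Z,\,j\ge1}$ be independent exponential variables of mean $1$. From now on time is continuous, $Z_x(t)$ is the number of visits to $x$ up to time $t$, and $T_x(t)$ is the time spent there. While the walk is at $x$, two clocks $(x,\pm)$ run at the speeds $w(Z_{x\pm1})$. Clock $(x,\pm)$ rings for the $j$-th time when it has advanced by $\xi^\pm_{x,j}$ since its previous ring, and the walk then jumps to $x\pm1$. At the $n$-th jump from $x$ to $x\pm1$, we therefore have
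\begin{equation}\label{rubin}
T_x=\sum_{j\le n}\frac{\xi^\pm_{x,j}}{w(z_j)},
\end{equation}
where $z_j$ is the value of $Z_{x\pm1}$ just before the $j$-th such jump. This is also its value at the previous crossing of the same edge, or $0$ if there is none. Jumps from $x$ to $x\pm1$ occur at rate $w(Z_{x\pm1})$, so the jump chain is the VRRW. There is no explosion since $\sum1/w(n)=\infty$. We write $(\kF_t)$ for the natural filtration, and we often omit $t$. The starting point plays no role below, so we may relabel the sites, and every statement has a mirror image.

The edge $\{x,x+1\}$ is called \emph{edge $x$}, and $N_x(t)$ denotes \emph{half} the number of its crossings up to time $t$. Thus $0\le Z_x-N_{x-1}-N_x\le1$. An edge is \emph{active} if $N_x\to\infty$. The active edges form an interval. For real $k>0$, set
$$\tau_x(k):=\inf\{t:N_x(t)\ge k\},\qquad N^\pm_x(k):=N_{x\pm1}(\tau_x(k)),$$
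and, as long as $\tau_x(k)<\infty$,
$$D^\pm_x(k):=\int_0^k\Big(\frac1{w(u)}-\frac1{w(u+N^\pm_x(u))}\Big)du.$$
These functions are non-decreasing. The function $D_x^\pm$ measures the effect of edge $x\pm1$ on edge $x$. Unless stated otherwise, constants $c,C>0$ and those implied by $O(\cdot)$ and $\asymp$ may depend on the trajectory.

\subsection{Martingale estimates}

The following lemma restates in terms of edges the martingale identities of \cite{T1,T2}.

\begin{lem}\label{lemmart}
For every $x$,
\begin{equation}\label{id}
T_x=W(N_x)-D^+_x(N_x)+\eps^+_x,\qquad T_{x+1}=W(N_x)-D^-_x(N_x)+\eps^-_x,
\end{equation}
where the processes $\eps^\pm_x$ converge a.s. For any stopping time $\sigma$, on $\{\sigma<\infty\}$, the quantity $\E[\sup_{t\ge\sigma}(\eps^\pm_x(t)-\eps^\pm_x(\sigma))^2\mid\kF_\sigma]$ is bounded by a constant depending only on $w$. Moreover, a.s.,
\begin{equation}\label{idZ}
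W(Z_x)=T_{x-1}+T_{x+1}+O(1).
\end{equation}
\end{lem}

\begin{proof}
Let $Y^\pm_x(t)$ be the sum of $1/w(z_j)$ over the jumps from $x$ to $x\pm1$ up to time $t$. Then $Y^\pm_x-T_x$ is a martingale with quadratic variation at most $\sum_jw(j)^{-2}<\infty$. Since $Y^+_{x-1}+Y^-_{x+1}=W(Z_x)+O(1)$, we get \eqref{idZ}.

At the $j$-th jump from $x$ to $x+1$, $N_x$ takes a value $k_j\in\{j-\frac12,j\}$, and $|z_j-k_j-N^+_x(k_j)|\le2$. The integers $z_j$ are increasing, and $\psi(u):=1/w(u+N^+_x(u))$ is non-increasing. By telescoping, $\sum_j|1/w(z_j)-\int_{j-1}^j\psi|\le5/w(0)$. Hence $Y^+_x-\int_0^{N_x}\psi$ is uniformly bounded and converges. As $\int_0^k\psi=W(k)-D^+_x(k)$, this proves the claims on $\eps^+_x$. Those on $\eps_x^-$ are symmetric.
\end{proof}

Next, for a site $y$ and an active edge $x$, set
$$\rho_y(t):=\int_t^\infty\frac{dT_y}{w(Z_y)},\qquad r_x(k):=\int_k^\infty\frac{du}{w(u+N^-_x(u))\,w(u+N^+_x(u))}.$$
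The function $r_x$ is decreasing and convex. We show that these quantities depend little on $x$ and $y$, which will let us compare distant parts of the profile. The inverse conductances $1/(w(Z_x)w(Z_{x+1}))$ used in the proof also appear in Singh's recurrence argument \cite{S}.

\begin{lem}\label{lemrho}
(i) For all $x,y$ and $\sigma=\tau_x(k)$, we have $\E[\rho_y(\sigma)\mid\kF_\sigma]\le\sum_{j\ge k}w(j)^{-2}$ on $\{\sigma<\infty\}$.

(ii) Almost surely, for every active edge $x$, as $t\to\infty$,
\begin{align}
\rho_y&\le N_x^{-1+o(1)}&&\text{for every site }y,\label{rho1}\\
\rho_y&=r_x(N_x)+O\big(\min(Z_x,Z_{x+1})^{-4/3}\big)&&\text{for }y\in\{x,x+1\}.\label{rho2}
\end{align}
\end{lem}

\begin{proof}
Let $\Sigma^\pm_y(t)$ be the sum of $1/(w(Z_y)w(Z_{y\pm1}))$ over the jumps from $y$ to $y\pm1$ after time $t$, the local times being evaluated just before the jump. Both sums have compensator $\int dT_y/w(Z_y)$. So $\Sigma^+_y(\sigma)$, $\Sigma^-_y(\sigma)$ and $\rho_y(\sigma)$ have the same conditional mean given $\kF_\sigma$.

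If $y\ge X_\sigma$, the crossings of edge $y$ after $\sigma$ alternate in direction and begin with a jump to the right. Since local times increase, $\Sigma^-_{y+1}(\sigma)\le\Sigma^+_y(\sigma)$. Together with the mirror inequality, this shows that $\E[\rho_y(\sigma)\mid\kF_\sigma]$ is maximal at $y=X_\sigma$. For this $y$, use the sum over the jumps across edge $x$. Both $Z_x$ and $Z_{x+1}$ are at least $k$, and both increase between two such jumps. This proves (i).

The bound in (i) is $k^{-1+o(1)}$. Markov's inequality and the Borel--Cantelli lemma along $k=2^j$ give \eqref{rho1}.

For \eqref{rho2}, take for instance $y=x$ and let $z:=\min(Z_x,Z_{x+1})$. The difference $\Sigma^+_x-\rho_x$ is the tail of a martingale. Once $z\ge2^j$, its remaining quadratic variation is at most $\sum_{i\ge2^j}w(i)^{-4}=2^{-3j+o(j)}$. By Doob's inequality and the Borel--Cantelli lemma, $\Sigma^+_x-\rho_x=O(z^{-4/3})$. By \eqref{up}, the terms of $\Sigma^+_x$ are, up to factors $1+O(1/z)$, the values of the monotone integrand of $r_x(N_x)$ at points spaced by $1$. Hence $|\Sigma^+_x-r_x(N_x)|\le z^{-2+o(1)}$.
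\end{proof}

From now on we discard the null set on which the almost sure conclusions above fail.

\subsection{Two ordered trajectories}

The monotonicity in the next lemma is due to Tarr\`es \cite{T2}, see also \cite[Lemma 3.6]{BSS1}. We prove it in the form that we need.

\begin{lem}\label{lemtwo}
Let $\mathcal E$ be an event of positive probability on which the edges of $\lin p,q\rin$ are active. Then there are $\delta>0$ and two configurations of clocks in $\mathcal E$ whose trajectories $X$ and $\tilde X$ satisfy the following, for $x\in\lin p,q\rin$ and large $k$.
\begin{itemize}
\item[(i)] Observe $X$ at time $\tau_x(k)$ and $\tilde X$ at time $\tilde\tau_x(k)$. Then $\tilde N_y\ge N_y$ and $\tilde T_y\ge T_y+\delta$ for $x<y\le q+1$, whereas $\tilde N_y\le N_y$ and $\tilde T_y\le T_y-\delta$ for $p\le y\le x$.
\item[(ii)] Let $P_x(k):=T_x(\tau_x(k))-\tilde T_x(\tilde\tau_x(k))$ and $Q_x(k):=\tilde T_{x+1}(\tilde\tau_x(k))-T_{x+1}(\tau_x(k))$. If $p<x<q$, then
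$$\tilde N^+_x(k)-N^+_x(k)\ge\tfrac12Q_x(k)\,w(N^+_x(k)),\qquad N^-_x(k)-\tilde N^-_x(k)\ge\tfrac12P_x(k)\,w(\tilde N^-_x(k)).$$
\end{itemize}
\end{lem}

\begin{proof}
Apply Fubini's theorem along the lines on which the variables $\xi^+_{x,1}$ decrease and the variables $\xi^-_{x+1,1}$ increase at unit speed, for $x\in\lin p,q\rin$, all other variables being fixed. One of these lines meets $\mathcal E$ in two points. We obtain $\xi,\tilde\xi\in\mathcal E$ with $\tilde\xi^+\le\xi^+$ and $\tilde\xi^-\ge\xi^-$, the inequalities being strict for the variables just listed.

We claim that $\tilde N^+_x(k)\ge N^+_x(k)$ and $\tilde N^-_x(k)\le N^-_x(k)$, for all $x$ and all $k\in\{\frac12,1,\frac32,\ldots\}$ such that $\tau_x(k)$ and $\tilde\tau_x(k)$ are finite. The direction of the corresponding crossing depends only on $(x,k)$. So the claim amounts to $\tilde Z_{x+1}\ge Z_{x+1}$ and $\tilde Z_x\le Z_x$ at these times.

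Take a counterexample for which the total number of steps made by the two walks is minimal, say with $\tilde N^+_x(k)<N^+_x(k)$. The crossing is not to the right, since $N_{x+1}$ and $\tilde N_{x+1}$ would then be zero or unchanged since the previous crossing. So it is the $n$-th jump from $x+1$ to $x$ for both walks. Before it, $\tilde X$ has made some number $m-1$ of jumps from $x+1$ to $x+2$, and $X$ has made at least $m$. Write $z^\pm_j$ for the local times in \eqref{rubin} at site $x+1$. They are determined at earlier crossings, so minimality gives $\tilde z^+_j\ge z^+_j$ for $j\le m$ and $\tilde z^-_j\le z^-_j$ for $j\le n$. Therefore
$$\sum_{j\le m}\frac{\tilde\xi^+_{x+1,j}}{w(\tilde z^+_j)}\le\sum_{j\le m}\frac{\xi^+_{x+1,j}}{w(z^+_j)}<\sum_{j\le n}\frac{\xi^-_{x+1,j}}{w(z^-_j)}\le\sum_{j\le n}\frac{\tilde\xi^-_{x+1,j}}{w(\tilde z^-_j)}.$$
Thus $\tilde X$ makes its $m$-th jump to the right from $x+1$ before its $n$-th jump to the left. This contradiction proves the claim.

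By the claim and \eqref{rubin}, there is $\delta>0$ such that $P_x(k),Q_x(k)\ge\delta$ for $x\in\lin p,q\rin$ and $k\ge1$. This is (i) for $y\in\{x,x+1\}$. If $y>x$ and $n=N_y(\tau_x(k))$, then $N_{y+1}$ and $T_{y+1}$ do not change between the times $\tau_y(n)$ and $\tau_x(k)$. If (i) holds for $y$, then $\tilde\tau_y(n)\le\tilde\tau_x(k)$, and the comparison at edge $y$ gives (i) for $y+1$. The case $y<x$ is symmetric.

For (ii), let $n=N^+_x(k)$ and $\tilde n=\tilde N^+_x(k)$. We have $T_{x+1}(\tau_x(k))\ge T_{x+1}(\tau_{x+1}(n))\ge\tilde T_{x+1}(\tilde\tau_{x+1}(n))$. Applying \eqref{id} to $\tilde X$ at edge $x+1$, we get
$$Q_x(k)\le\tilde T_{x+1}(\tilde\tau_x(k))-\tilde T_{x+1}(\tilde\tau_{x+1}(n))\le W(\tilde n)-W(n)+o(1)\le\frac{\tilde n-n}{w(n)}+o(1).$$
Since $Q_x(k)\ge\delta$, the first inequality of (ii) follows. For the second one, reflect $\Z$ and exchange the two walks.
\end{proof}

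\section{Barriers}\label{secbar}

We call edge $x$ a \emph{right barrier} if, at all times and for all $y\ge x$,
\begin{equation}\label{bar}
W(N_{y+1})\le\tfrac45W(N_y)\qquad\text{and}\qquad N_{y+1}\le N_y/100.
\end{equation}
The first inequality implies $D^+_y\le\Lambda$, where
\begin{equation}\label{Lam}
\Lambda(k):=\int_0^k\Big(\frac1{w(u)}-\frac1{w(u+W^{-1}(\frac45W(u)))}\Big)du=o(\ell(k)).
\end{equation}
The last estimate follows from Lemma \ref{lemint}: by \eqref{Wlog} and \eqref{up}, the integrand is at most $e^{-W(u)/(5\ell(u))}/w(u)$ for large $u$.

\begin{prop}\label{propbar}
Almost surely, there are arbitrarily large right barriers.
\end{prop}

\begin{proof}
In this proof, constants depend only on $w$. If a site $x\ge1$ is never visited, then edge $x$ is a barrier. By L\'evy's $0$--$1$ law, it is thus enough to bound from below, uniformly, the probability that edge $x$ is a barrier given the past at the first visit to $x$. Relabel the sites so that $x=0$. We shall choose large integers $b$, $m$ and $n$, in this order.

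With conditional probability at least $2^{-n}$, none of the first $n$ jumps from $0$ goes to the right. Let $\sigma:=\tau_{-1}(n)$. On this event, either $\sigma=\infty$ and edge $0$ is never crossed, or $\sigma<\infty$ and $N_0(\sigma)=0$. We show that, in the second case, edge $0$ is a barrier with probability at least $1/2$ given $\kF_\sigma$.

By Lemma \ref{lemmart} and Chebyshev's inequality, we can choose $b$ such that, with probability at least $3/4$,
\begin{equation}\label{noise}
W(N_y)-D^+_y(N_y)\le W(N_{y-1})-D^-_{y-1}(N_{y-1})+b(y+1)\quad\text{for all }y\ge0,\ t\ge\sigma.
\end{equation}
We have used that the left-hand side vanishes at time $\sigma$. Let $\zeta$ be the first time at which $N_{y+1}>0$ and $N_y<m2^y$ for some $y\ge0$. We claim that, on the event \eqref{noise} and before time $\zeta$,
\begin{equation}\label{inv}
N_0\le2N_{-1}\quad\text{and \eqref{bar} holds for all }y\ge0.
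\end{equation}
This is clear up to time $\sigma$. Suppose that it holds strictly before a jump time $t<\zeta$. For $y\ge0$ and $k\le N_y(t)$, we then have $D^+_y(k)\le\Lambda(k)\le W(k)/10+C$ and $N^-_y(k)\ge k/2-1/4$. As $w(u)/w(3u/2)\to2/3$, the latter gives $W(k)-D^-_y(k)\le\frac7{10}W(k)+C$. So \eqref{noise} yields, at time $t$,
$$W(N_{y+1})\le\tfrac79W(N_y)+C(y+2).$$
If $N_{y+1}>0$, then $N_y\ge m2^y$. Since $\log=o(W)$ and $W$ is slowly varying, \eqref{bar} follows for $m$ large. Next, \eqref{noise} for $y=0$ gives $W(N_0)-W(N_{-1})\le\Lambda(N_0)+b$. For $n$ large, \eqref{RV} and \eqref{Lam} show that this excludes $N_0>2N_{-1}\ge2n$. The claim is proved.

Suppose now that \eqref{noise} holds and $\zeta<\infty$. At time $\zeta$ the walk makes its first jump from some site $y+1\ge1$ to $y+2$, and $Z_{y+1}\le m2^y+1$ until then. By \eqref{inv}, the first visit to $y+1$ took place after $\sigma_y:=\tau_{-1}(n_y)$, where $n_y:=\max(n,100^y/4)$. Such a jump has rate $w(0)$. By Lemma \ref{lemrho}(i), the probability of this scenario is at most
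$$\sum_{y\ge0}w(0)\,w(m2^y+1)\,\E\big[\rho_{y+1}(\sigma_y)\mathbf 1_{\{\sigma_y<\infty\}}\mid\kF_\sigma\big]\le Cm\sum_{y\ge0}2^yn_y^{-1/2},$$
which is smaller than $1/4$ for $n$ large.
\end{proof}

\section{Free edges and peaks}\label{secpeak}

\begin{defin}
An edge $x$ is \emph{left-free} if it is active and $D^-_x(k)=o(\ell(k))$. It is \emph{right-free} if it is active and $D^+_x(k)=o(\ell(k))$. It is a \emph{left peak} if $x-1$ is left-free and $x$ is not, and a \emph{right peak} if $x+1$ is right-free and $x$ is not.
\end{defin}

All the arguments of this section are pathwise.

\begin{lem}\label{lemfree}
Let edge $x-1$ be left-free. Then $N^-_{x-1}(k)=o(k)$ and $N_{x-1}\sim W^{-1}(T_x)$. Moreover, edge $x$ is active and
\begin{equation}\label{tame}
N^-_x(k)\sim W^{-1}\big(W(k)-D^+_x(k)\big)\le k\,e^{-D^+_x(k)/\ell(k)}\qquad\text{as }k\to\infty.
\end{equation}
\end{lem}

\begin{proof}
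If $N^-_{x-1}(k)\ge\eps k$, then \eqref{low} gives $D^-_{x-1}(2k)\ge\frac\eps6(W(2k)-W(k))$, which is impossible for large $k$. The other assertions follow from \eqref{RV} and \eqref{Wlog}, because \eqref{id} gives
$$W(N_{x-1})+o(\ell(N_{x-1}))=T_x=W(N_x)-D^+_x(N_x)+O(1).\qedhere$$
\end{proof}

\begin{prop}\label{proppeak}
Let $x$ be a left peak.
\begin{itemize}
\item[(i)] For each $\eps\in(0,1]$ there is $K$ such that, for large $k$, $N^+_x(k)\ge\eps k$ implies $D^+_x(k)\le K\ell(k)$.
\item[(ii)] $N^-_x(k)=O(k)$ and $N^+_x(k)=O(k)$.
\item[(iii)] $\int_1^kN^+_x(u)u^{-2}\,du=o(\log k)$.
\end{itemize}
\end{prop}

\begin{proof}
We drop the index $x$.

(i) Let $a:=e^{-3}\eps/3$ and choose $K$ with $\frac4ae^{-K/4}\le\frac12$. Suppose that $N^+(k_0)\ge\eps k_0$ and $D^+(k_0)>K\ell(k_0)$ for arbitrarily large $k_0$. We show that $x$ is then left-free, which is a contradiction.

By \eqref{id} at site $x+1$, we have $W(k)-W(N^+(k))=D^-(k)-D^+_{x+1}(N^+(k))+O(1)$. Since $D^+_{x+1}$ is non-decreasing, we get for $k\ge k_0$
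$$W(k)-W(N^+(k))\le\ell(k)\log(1/\eps)+D^-(k)-D^-(k_0)+C,$$
where $C$ does not depend on $k_0$. Fix a large $k_0$ as above, and let $[k_0,k_1)$ be the maximal interval on which $D^-(k)-D^-(k_0)<\ell(k)$. On this interval, $N^+(k)\ge e^{-3}\eps k$ by \eqref{RV}. So \eqref{low} gives
\begin{equation}\label{growth}
D^+(k)\ge K\ell(k_0)+a(W(k)-W(k_0)).
\end{equation}
It follows that $D^+(k)\ge K\ell(k)/2$: use the first term when $k\le e^{K/a}k_0$, and the second one otherwise. By \eqref{up}, \eqref{tame} and Lemma \ref{lemint},
$$D^-(k)-D^-(k_0)\le2\int_{k_0}^ke^{-D^+/\ell}\,dW\le\frac4ae^{-K/4}\ell(k)\le\frac{\ell(k)}2.$$
By continuity, $k_1=\infty$. Then \eqref{growth} gives $D^+\ge aW/2$ eventually. The last integral is therefore $o(\ell(k))$, and $x$ is left-free.

(ii) The first bound is contained in \eqref{tame}. Suppose that $N^+(k)\ge sk$ for some $s>1$ and arbitrarily large $k$. Then $N^+(u)\ge u$ on $[k,sk]$, so $D^+(sk)\ge\frac13(W(sk)-W(k))$. By (i) with $\eps=1$, this forces $\log s\le3K$.

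(iii) By (i) and \eqref{low}, the derivative of $\log(1+D^+)$ is at least $\eps/(6Ku)$ at almost every large $u$ with $N^+(u)\ge\eps u$. Since $D^+\le W$, the set of such $u\le k$ has measure $O(\log W(k))=o(\log k)$ for $du/u$. We conclude by using (ii) and letting $\eps\to0$.
\end{proof}

\section{Unstable pairs of peaks}\label{secunst}

\begin{prop}\label{propunst}
Almost surely, there are no edges $f\le g$ such that $f$ is a left peak and $g$ is a right peak.
\end{prop}

Suppose that this event has positive probability for some fixed $f\le g$. Lemma \ref{lemtwo}, applied to $\lin f-1,g+1\rin$, gives two ordered trajectories $X$ and $\tilde X$ which both have these peaks. We derive a contradiction, by different arguments for $f=g$ and for $f<g$.

\subsection{The case $f=g$}

We drop the index $f$. The first two steps apply to each of the two trajectories.

\medskip\noindent\emph{Step 1: $D^\pm/\ell\to\infty$.}
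Suppose that $D^-(k)\le b\,\ell(k)$ for some $b$ and arbitrarily large $k$, and fix $s>1$. For such $k$ and $u\in[k/s,k]$, we have $D^-(u)\le2b\,\ell(u)$. The mirror image of \eqref{tame} then gives $N^+(u)\ge\eps u$, with $\eps:=e^{-2b-1}$. By \eqref{low}, $D^+(k)\ge\frac\eps4\ell(k)\log s$. For $s$ large, this contradicts Proposition \ref{proppeak}(i). So $D^-/\ell\to\infty$, and by symmetry $D^+/\ell\to\infty$. By \eqref{tame}, it follows that $N^\pm(k)=o(k)$.

\medskip\noindent\emph{Step 2: $D^+\asymp D^-$.}
Set
$$I^\pm(k):=\int_1^k\frac{N^\pm(u)}{u\,w(u)}\,du.$$
By \eqref{up}, $D^\pm\le I^\pm+C$, so $I^\pm/\ell\to\infty$. Since $I^\pm(k)-I^\pm(k/2)=o(\ell(k))$, we have $I^\pm(k/2)\sim I^\pm(k)$. Lemma \ref{lemblock} with $V=0$ now shows that eventually $I^\pm/8\le D^\pm\le2I^\pm$.

At a large $k$ where $I^+\ge32I^-$, we thus have $D^+-D^-\ge I^+/16$. By \eqref{tame}, its mirror image and \eqref{Wlog},
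$$\frac{N^-}{N^+}\le2\exp\Big(-\frac{I^+}{16\ell}\Big)\le C\Big(\frac\ell{I^+}\Big)^2\le\Big(\frac{I^-}{I^+}\Big)^2.$$
Hence, for large $k$, the function $1/I^--32/I^+$ has a non-negative derivative almost everywhere on the set where it is positive. Since it tends to $0$, it is eventually non-positive. So $I^+\le32I^-$ eventually, and by symmetry $I^+\asymp I^-$.

\medskip\noindent\emph{Step 3: amplification.}
Let $A:=I^+$ and $B:=\tilde I^-$, and let $P,Q$ be as in Lemma \ref{lemtwo}. By \eqref{id}, both $P-(\tilde D^+-D^+)$ and $Q-(D^--\tilde D^-)$ converge. Step 2 then gives $P=O(B)$ and $Q=O(A)$. Thus $PQ=O(AB)$, and
$$\kappa_*:=\liminf_{k\to\infty}\min\Big(\frac{P(k)}{A(k)},\frac{Q(k)}{B(k)}\Big)<\infty.$$
Take $k_0$ large. For $k\ge k_0$ we have $A(k),B(k)\ge56\ell(k)$ and, since $P(k_0)\ge\delta$,
$$P(k)\ge\frac\delta2+\int_{k_0}^k\Big(\frac1{w(u+N^+(u))}-\frac1{w(u+\tilde N^+(u))}\Big)du.$$
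Suppose that $P\ge\kappa A$ and $Q\ge\kappa B$ on $[k_0,k]$, for some $\kappa>0$. Since $w(N^+(u))\ge N^+(u)/\ell(u)$, Lemma \ref{lemtwo}(ii) gives $\tilde N^+-N^+\ge28\kappa N^+$ on this interval. Apply Lemma \ref{lemblock} and use $A(u/2)\ge A(u)/2$. We get the first of the following inequalities, and the second one is symmetric:
\begin{equation}\label{double}
P\ge\frac\delta2+2\kappa A-4\kappa A(k_0),\qquad Q\ge\frac\delta2+2\kappa B-4\kappa B(k_0)\qquad\text{on }[k_0,k].
\end{equation}
Let $\kappa_0:=\delta/(8\max(A(k_0),B(k_0)))$, and let $\kappa(k)>0$ be the infimum of $\min(P/A,Q/B)$ on $[k_0,k]$. By \eqref{double}, $\kappa(k)\ge2\min(\kappa(k),\kappa_0)$. Hence $\kappa(k)\ge2\kappa_0$ for all $k$, and $\kappa_*>0$.

Finally, for any $\kappa\in(0,\kappa_*)$, we may apply \eqref{double} on $[k_0,\infty)$ with a larger $k_0$. As $A,B\to\infty$, this gives $\kappa_*\ge2\kappa$, which contradicts $0<\kappa_*<\infty$.

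\subsection{The case $f<g$}

For a large time $t$, set $n:=N_f(t)$ and consider the following times for $\tilde X$:
$$t_1:=\tilde\tau_g(N_g(t)),\qquad t_2:=\tilde\tau_f(n+1),\qquad t_3:=\tilde\tau_f(2n).$$
Since $\tau_g(N_g(t))\le t\le\tau_f(n+1)$, Lemma \ref{lemtwo}(i) gives
\begin{equation}\label{sand}
\tilde N_e(t_1)\le N_e(t)\le\tilde N_e(t_2)\qquad\text{for }f\le e\le g.
\end{equation}
It also gives $\tilde T_y(t_1)\le T_y(t)\le\tilde T_y(t_2)-\delta$ for $f<y\le g$. Hence $t_1<t_2$ and
\begin{equation}\label{seed}
\delta\le w(\tilde Z_y(t_2))\big(\tilde\rho_y(t_1)-\tilde\rho_y(t_2)\big)\qquad\text{for }f<y\le g.
\end{equation}
We shall show that the interval $[t_1,t_2]$ is too short for \eqref{seed} to hold.

\medskip\noindent\emph{Step 1: the valley between the peaks is shallow.}
By Proposition \ref{proppeak}(ii) and its mirror image,
\begin{equation}\label{rsize}
r_f(k)\asymp r_g(k)\asymp r_f(k)-r_f(2k)\asymp k/w(k)^2=k^{-1+o(1)}.
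\end{equation}
So \eqref{rho2} gives $\rho_f=N_f^{-1+o(1)}$, whereas \eqref{rho1} gives $\rho_f\le N_g^{-1+o(1)}$. Exchanging $f$ and $g$, we find that $N_g=N_f^{1+o(1)}$. The same holds for $\tilde X$.

By \eqref{rho1}, $\tilde\rho_y(t_1)\le n^{-1+o(1)}$, and \eqref{seed} yields $\tilde Z_y(t_2)\ge n^{1-o(1)}$. As $t$ varies, $t_2$ runs through all the late crossings of $f$ by $\tilde X$. Therefore $\tilde Z_y\ge\tilde N_f^{1-o(1)}$ for $f<y\le g$, and this is clear for $y\in\{f,g+1\}$. Reflecting $\Z$ and exchanging the walks gives the same bound for $X$. We can now use \eqref{rho2} across the whole valley. For each of the two walks,
\begin{equation}\label{common}
\text{the }\rho_y\ (f\le y\le g+1)\text{ and the }r_e(N_e)\ (f\le e\le g)\text{ all agree up to }O(N_f^{-5/4}).
\end{equation}
In view of \eqref{rsize}, this implies $N_f\asymp N_g$ and $\tilde N_f\asymp\tilde N_g$.

\medskip\noindent\emph{Step 2: a lower bound.}
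Define, for large $k$ and $t$,
$$\alpha(k):=\int_k^\infty\frac{\tilde N^+_f(u)-N^+_f(u)}{u\,w(u)^2}\,du,\qquad\beta(k):=\int_k^\infty\frac{N^-_g(u)-\tilde N^-_g(u)}{u\,w(u)^2}\,du,$$
and $\Gamma(t):=\alpha(N_f(t))+\beta(N_g(t))$. The integrands are non-negative, and $\Gamma(t)\le n^{-1+o(1)}$ by Proposition \ref{proppeak}(ii). Since $\tilde N^-_f\le N^-_f$ and $\tilde N^+_g\ge N^+_g$, \eqref{up} gives $\tilde r_f\ge r_f-\alpha$ and $\tilde r_g\le r_g+\beta$. Using \eqref{common} for $X$, we obtain
$$\tilde r_g(N_g(t))-\tilde r_f(n+1)\le\Gamma(t)+Cn^{-5/4}.$$
By \eqref{common} for $\tilde X$, it follows that, for $f\le e\le g$,
\begin{equation}\label{gap}
\tilde r_e(\tilde N_e(t_1))-\tilde r_e(\tilde N_e(t_2))\le\Gamma(t)+Cn^{-5/4}.
\end{equation}
The same bound holds for $\tilde\rho_{f+1}(t_1)-\tilde\rho_{f+1}(t_2)$. As $\tilde Z_{f+1}(t_2)=O(n)$, \eqref{seed} gives
\begin{equation}\label{Glow}
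\Gamma(t)\ge c/n.
\end{equation}

\medskip\noindent\emph{Step 3: an upper bound.}
By \eqref{rsize} and \eqref{common}, $\tilde r_e(\tilde N_e(t_2))-\tilde r_e(\tilde N_e(t_3))\ge cn/w(n)^2$. Comparing the slopes of the convex function $\tilde r_e$ and using \eqref{gap}, we get
\begin{equation}\label{width}
\tilde N_e(t_2)-\tilde N_e(t_1)\le C\,\frac{w(n)^2}n\,\tilde N_e(t_3)\big(\Gamma(t)+n^{-5/4}\big).
\end{equation}
Take $t=\tau_f(u)$ and $e=f+1$. By \eqref{sand}, the left-hand side of \eqref{width} is at least $\tilde N^+_f(u)-N^+_f(u)$, and we have $\tilde N_e(t_3)\le\tilde N^+_f(3u)$. Next take $t=\tau_g(u)$ and $e=g-1$. The left-hand side is now at least $N^-_g(u)-\tilde N^-_g(u)$, and Step 1 gives $n\asymp u$ and $\tilde N_e(t_3)\le\tilde N^-_g(Cu)$. Thus $-\alpha'(u)$ in the first case, and $-\beta'(u)$ in the second, is at most $\gamma(u)(\Gamma(t)+n^{-5/4})$, where
$$\gamma(u):=C\,\frac{\tilde N^+_f(Cu)+\tilde N^-_g(Cu)}{u^2}.$$
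By Proposition \ref{proppeak}(iii) and its mirror image, $\int_1^k\gamma=o(\log k)$.

Fix a large $k$. If $N_f$ or $N_g$ jumps from $u-\frac12$ to $u$ at a time $t>\tau_f(k)$, then
$$\Gamma(t-)+k^{-5/4}\le\big(\Gamma(t)+k^{-5/4}\big)\Big(1+\int_{u-1/2}^u\gamma\Big).$$
Multiplying these inequalities up to time $\tau_f(k^2)$, we find that
$$\Gamma(\tau_f(k))\le k^{o(1)}\big(\Gamma(\tau_f(k^2))+k^{-5/4}\big)=k^{-5/4+o(1)}.$$
This contradicts \eqref{Glow} and completes the proof of Proposition \ref{propunst}.\qed

\section{The local time profile: proof of Theorem \ref{main}}\label{secmain}

\subsection{The centre}

By Proposition \ref{propbar} and its mirror image, the number of steps $2\sum_yN_y$ is bounded by a multiple of the number of crossings of finitely many edges. So there is an active edge. If there is a last active edge, it is right-free, because its function $D^+$ is bounded by \eqref{up}. Otherwise, the large right barriers are active, and they are right-free by \eqref{Lam}. The same holds on the left. As the right neighbour of a left-free edge is active, every active edge lies in an interval $\lin p,q\rin$ with $p<q$, $p$ left-free and $q$ right-free.

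Given such an interval, let $x_*$ be the first edge of $\lin p+1,q\rin$ which is not left-free, or $x_*:=q$ if there is none. All the edges of $\lin x_*,q\rin$ are right-free. Indeed, otherwise $x_*$ would be a left peak and $\lin x_*,q\rin$ would contain a right peak, contrary to Proposition \ref{propunst}.

By Lemma \ref{lemfree}, $N_{x_*-1}\sim W^{-1}(T_{x_*})\sim N_{x_*}$. By the same lemma, edge $x_*$ is therefore not left-free and edge $x_*-1$ is not right-free. So $x_*$ does not change when the interval is enlarged. We call the site $x_*$ the \emph{centre}, and we relabel the sites so that $x_*=0$. We have proved that the active edges $y\ge0$ are right-free and that the active edges $y<0$ are left-free. Lemma \ref{lemfree} now gives
\begin{equation}\label{prof}
Z_1\sim Z_{-1}\sim Z_0/2,\qquad Z_y\sim W^{-1}(T_{y-1})\ \text{ and }\ Z_{y+1}=o(Z_y)\quad\text{for }y\in R,\ y\ge1,
\end{equation}
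and symmetrically on the left. Beyond a barrier, local times decrease geometrically. Hence $\sum_{|y|\ge2}Z_y=o(Z_0)$, which proves part (ii) of the theorem.

\subsection{The two sides}

Define a new time $v=v(t)$ and, for $y\in R\setminus\{0\}$, a function $S_y$ by
$$v(t):=\int_0^t\frac{w(Z_1)+w(Z_{-1})}{w(Z_0)}\,dT_0,\qquad S_y(v(t)):=\int_0^t\frac{w(Z_y)}{w(Z_0)}\,dT_0.$$
The functions $S_y$ are continuous and piecewise linear, with $S'_y=w(Z_y)/(w(Z_1)+w(Z_{-1}))$. In particular, $S_1+S_{-1}=\Id$ and $S_{\pm1}(v)\sim v/2$.

\begin{lem}\label{lemS}
We have $T_y=S_y(v)+O(1)$ and $W(Z_0)=v+O(1)$. Let $j\ge1$ with $\pm j\in R$. Then $\pm(j+1)\in R$ if and only if $S_{\pm j}$ is unbounded, and in this case
\begin{equation}\label{rec}
S'_{\pm(j+1)}(v)\sim\frac{\phi(S_{\pm j}(v))}{\phi(v)}.
\end{equation}
\end{lem}

\begin{proof}
By \eqref{prof} and \eqref{rho2}, $\rho_0-\rho_y=O(Z_y^{-4/3})$. Now $T_y-S_y(v)=\int_0^tw(Z_y)\,d(\rho_0-\rho_y)$. An integration by parts shows that this is bounded, since $w(i)=O(i)$ and $\sum_ii^{-4/3}(w(i+1)-w(i))<\infty$. The estimate on $W(Z_0)$ then follows from \eqref{idZ}.

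If $T_j$ is unbounded, then $j+1\in R$ by \eqref{idZ}. Conversely, if $j+1\in R$, then \eqref{prof} shows that $T_j$ is unbounded and that $w(Z_{j+1})\sim\phi(S_j(v))$. Since $w(Z_1)+w(Z_{-1})\sim w(Z_0)\sim\phi(v)$, we get \eqref{rec}. The left side is symmetric.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
By Lemma \ref{lemS}, $d_+:=\sup R$ is the first $j\ge1$ for which $S_j$ is bounded. For $j<d_+$, the functions $S_{j+1}$ and $G(S_j)$ are either both bounded or asymptotically equivalent. Fix $\eta<1/2<\eta'$. Starting from $S_1\sim\Id/2$, Lemma \ref{lemG} gives by induction
$$\limsup\frac{S_j}{G^{(j-1)}(\eta'\Id)}<1\quad\text{for }j<d_+,\qquad\limsup\frac{G^{(j-1)}(\eta\,\Id)}{S_j}<1\quad\text{for }j<i_\eta(w).$$
The numerators are unbounded in these ranges, hence so are the denominators. This means that $i_\eta(w)\le d_+\le i_{\eta'}(w)$. Letting $\eta$ and $\eta'$ tend to $1/2$, we get $i_-(w)\le d_+\le i_+(w)$. The same holds for $d_-:=-\inf R$.
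\end{proof}

\section{Even sizes: proof of Theorem \ref{even}}\label{seceven}

Write $N=2M+4$ with $M\ge1$. We construct a weight for which, almost surely, one of $d_\pm$ is at least $M+2$ and the other is at most $M+1$. Since $|d_+-d_-|\le1$ by Theorem \ref{main}, this gives $|R|=N$. The weight is nearly linear on long plateaus, during which one neighbour of the centre takes a lead over the other. The ramps between the plateaus pass this lead on to the next sites.

\subsection{The weight}

Let $\lambda:[0,\infty)\to[1,\infty)$ be continuous, piecewise linear and non-decreasing, with $\lambda\to\infty$ and $\lambda'\to0$. Set $h(v):=\int_0^vdu/\lambda(u)$ and define $w$ by $w(\int_0^ve^h)=e^{h(v)}$. Then $W^{-1}(v)=\int_0^ve^h$ and $\phi=e^h$.

The function $\mu:=\ell\circ W^{-1}$ satisfies $\mu'=1-\mu/\lambda$. Since $\int_0^v\phi=\int_0^v\lambda\phi'\le\lambda(v)\phi(v)$, we have $\mu\le\lambda$, so $\ell$ is non-decreasing. Since $(\lambda\phi)'\sim\phi$, we have $\mu\sim\lambda$. Hence $\ell\to\infty$ and $xw'(x)/w(x)=(\mu/\lambda)(W(x))\to1$. So Assumption \ref{ass} holds.

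We build $\lambda$ from two sequences $(L_j)$ and $(p_j)$. Set
$$\lambda_1:=1,\qquad v_j:=L_j\lambda_j,\qquad\lambda_{j+1}:=\lambda_j+v_j/p_j.$$
Let $\lambda=\lambda_j$ on $[2v_{j-1},v_j]$, with $v_0:=0$, and let $\lambda$ have slope $1/p_j$ on $[v_j,2v_j]$. We shall have $v_{j+1}\ge12v_j$ and $2\le p_j\le\sqrt{L_j}$, so that $v_j/p_j\le\lambda_{j+1}\le2v_j/p_j$. By scaling,
$$I_j:=\int_{v_j}^{6v_j}\frac{\phi(v/2)}{\phi(v)}\,dv=\lambda_j\,\kI(L_j,p_j)$$
for a continuous function $\kI$ which does not depend on $j$. The integrand is at most $e^{-v/(2\lambda_{j+1})}$ on $[v_j,v_{j+1}]$, with equality for $v\ge4v_j$. Hence
\begin{equation}\label{Ibounds}
2Le^{-3p}\le\kI(L,p)\le5Le^{-p/4}\quad\text{for }2\le p\le\sqrt L,\qquad\int_{v_j}^{v_{j+1}}\frac{\phi(v/2)}{\phi(v)}\,dv\le2I_j.
\end{equation}

Split the indices $j\ge1$ into consecutive blocks of length $M$. Let $p_0:=1$. Set $\eta_j:=\min(e^{-3p_{j-1}},1/(j\lambda_j))$ if $j$ is the first index of a block, and $\eta_j:=e^{-3p_{j-1}}$ otherwise. Let $K_j:=e^{\eta_jp_j/8}$. For each block $\lin i,J\rin$ and each $j\in\lin i,J\rin$, we require that
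\begin{gather}
j+1\le p_j\le\sqrt{L_j},\quad K_j\ge40,\quad p_j(\log L_j+4)\le\eta_jL_j/4,\quad K_j\,\kI(L_j,p_j)\ge8p_{j-1},\label{C1}\\
L_j\ge12\,p_{j-1}\exp\Big((M+5)\sum_{j<m\le J}L_m\Big),\label{C2}\\
L_i\ge i\lambda_i,\qquad\kI(L_J,p_J)=2^{-J}/\lambda_i.\label{C3}
\end{gather}
This can be arranged one block at a time. First choose $p_i,\ldots,p_{J-1}$ successively and large enough, which fixes $\eta_i,\ldots,\eta_J$. Next take $L_J$ large. By \eqref{Ibounds} and continuity, some $p_J\in[\frac13\log L_J,\sqrt{L_J}]$ satisfies the equality in \eqref{C3}, and the other conditions at $J$ hold if $L_J$ is large enough. Finally choose $L_{J-1},\ldots,L_i$ large enough, in this order.

If $M=1$, then $I_j=2^{-j}$, so $\int_0^\infty\phi(v/2)/\phi(v)\,dv<\infty$. After the change of variable $v=2W(x)$, this is \eqref{Jzero}.

\subsection{One side takes the lead}

Place the centre at $0$ and let $\Theta:=S_1-S_{-1}$. This function is $1$-Lipschitz, and $S_{\pm1}(v)=(v\pm\Theta(v))/2$. By \eqref{idZ} and \eqref{prof}, $T_{\pm2}=W(Z_{\pm1})-T_0+O(1)=o(\ell(Z_0))$. Moreover, $\Theta'=\tanh\frac12\big(h(W(Z_1))-h(W(Z_{-1}))\big)$. The mean value theorem and \eqref{idZ} therefore give
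\begin{equation}\label{Theta}
S_{\pm2}(v)=o(\lambda(v)),\qquad\Theta'(v)=(1+o(1))\,\frac{S_2(v)-S_{-2}(v)+O(1)}{2\lambda(v)}.
\end{equation}

\begin{lem}\label{lemstart}
Almost surely, $|\Theta(v_j)|\ge\eta_jv_j$ for infinitely many $j$.
\end{lem}

\begin{proof}
Otherwise, the contrary has positive probability for some fixed position of the centre, labelled $0$. Apply Lemma \ref{lemtwo} to this event and to the edges of $\lin-1,1\rin$. Let $i$ run through the first indices of the blocks, and set $k_i:=W^{-1}(v_i)$. At time $\tau_0(k_i)$ we have $Z_0\sim2k_i$, so $v=v_i+O(\lambda_i)$. Both $\eta_iv_i$ and $\lambda_i$ are at most $L_i/i$. Hence $T_1-T_{-1}=o(L_i)$ at this time, and the same holds for $\tilde X$. Since $\tilde T_{-1}\le T_{-1}$ at these times, we get $Q_0(k_i)=o(L_i)$.

On the other hand, $N^-_0(u)\sim\tilde N^-_0(u)\sim u$, and $N^-_0(u)-\tilde N^-_0(u)\ge c\,w(u)$ by Lemma \ref{lemtwo}(ii). As $xw'(x)\sim w(x)$, \eqref{id} gives
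$$Q_0(k)=\int_1^k\Big(\frac1{w(u+\tilde N^-_0(u))}-\frac1{w(u+N^-_0(u))}\Big)du+O(1)\ge c\log k-C.$$
This is a contradiction, because $\log k_i\ge h(v_i)-1\ge L_i/2-1$.
\end{proof}

\begin{lem}\label{lemstep}
For large $j$, if $\Theta(v_j)\ge\eta_jv_j$, then $\Theta(v_{j+1})\ge\eta_{j+1}v_{j+1}$ and
\begin{equation}\label{gains}
S_2(6v_j)\ge2v_{j-1},\qquad S_{-2}(v_{j+1})-S_{-2}(v_j)\le4I_j.
\end{equation}
\end{lem}

\begin{proof}
Start from $v_j$. As long as $v\le v_{j+1}$ and $\Theta\ge\eta_jv_j/2$, we have
$$\phi(S_1(v))\ge\phi(v/2)\,e^{\Theta(v)/(2\lambda_{j+1})}\ge K_j\,\phi(v/2)\qquad\text{and}\qquad\phi(S_{-1}(v))\le\phi(v/2).$$
So \eqref{rec} gives
\begin{equation}\label{rates}
S'_2(v)\ge\frac{K_j}2\,\frac{\phi(v/2)}{\phi(v)},\qquad S'_{-2}(v)\le2\,\frac{\phi(v/2)}{\phi(v)}.
\end{equation}
In particular $S_2-S_{-2}$ increases, and \eqref{Theta} yields $\Theta'\ge-\lambda_j/\lambda$. Up to $6v_j$, the function $\Theta$ thus loses at most
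$$\lambda_j\big(h(6v_j)-h(v_j)\big)\le\lambda_jp_j(\log L_j+4)\le\eta_jv_j/4.$$
After $6v_j$, the numerator in \eqref{Theta} is at least $K_jI_j/4-\lambda_j\ge K_jI_j/8$. By \eqref{Ibounds} and \eqref{C1},
$$\Theta'\ge\frac{K_jI_j}{20\lambda_{j+1}}\ge2e^{-3p_j}\ge2\eta_{j+1}.$$
Hence $\Theta\ge\eta_jv_j/2$ on the whole of $[v_j,v_{j+1}]$, and $\Theta(v_{j+1})\ge\eta_{j+1}v_{j+1}$. Finally, \eqref{gains} follows from \eqref{rates} and \eqref{Ibounds}, since $K_jI_j\ge8p_{j-1}\lambda_j\ge8v_{j-1}$.
\end{proof}

By these two lemmas, after reflecting $\Z$ if necessary, \eqref{gains} holds for all large $j$. In the sequel, $\lin i,J\rin$ is a block with $i$ large.

\subsection{The leading side}

We show by induction that $S_k((4+k)v_J)\ge2v_{J-k+1}$ for $2\le k\le M+1$ and all late blocks. For $k=2$ this is \eqref{gains}. Assume it for some $k\le M$ and let $j:=J-k+1\ge i$. Then $S_k$ is unbounded, so \eqref{rec} applies. Moreover,
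$$h((M+5)v_J)-h(2v_j)\le(M+5)\sum_{j<m\le J}L_m.$$
Integrating \eqref{rec} over $[(4+k)v_J,(5+k)v_J]$, we get
$$S_{k+1}((5+k)v_J)\ge\frac{v_J}2\exp\Big(-(M+5)\sum_{j<m\le J}L_m\Big)\ge2v_{j-1}.$$
The last inequality uses $v_J\ge v_j\ge L_jv_{j-1}/p_{j-1}$ and \eqref{C2}. Thus $S_{M+1}$ is unbounded, and $d_+\ge M+2$.

\subsection{The other side}

Suppose that $d_-\ge M+2$, so that $S_{-2},\ldots,S_{-(M+1)}$ are unbounded. If $M=1$, this contradicts \eqref{gains}, since $\sum_jI_j<\infty$.

Let $M\ge2$. We show by induction that $S_{-k}(v_{J+1})\le v_{J-k+1}/2$ for $2\le k\le M$. For $k=2$, \eqref{Theta}, \eqref{gains} and \eqref{C3} give $S_{-2}(v_{J+1})=o(\lambda_J)$, and $\lambda_J=o(v_{J-1})$. Assume the bound for some $k\le M$, and let $j:=J-k+1$. Since $\lambda(v)\le v/2$ eventually, we have $\int_{v_j}^\infty dv/\phi(v)\le v_j/\phi(v_j)$. So \eqref{rec} gives
\begin{equation}\label{lag}
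S_{-(k+1)}(v_{J+1})-S_{-(k+1)}(v_j)\le2v_j\,\frac{\phi(v_j/2)}{\phi(v_j)}=2\lambda_jL_je^{-L_j/2}.
\end{equation}
By \eqref{prof} and \eqref{Theta}, $S_{-(k+1)}(v_j)\le S_{-2}(v_j)+O(1)=o(\lambda_j)$. Hence $S_{-(k+1)}(v_{J+1})=o(\lambda_j)=o(v_{j-1})$, which completes the induction.

Now take $k=M$ in \eqref{lag}, so that $j=i$. By \eqref{C3}, the increment of $S_{-(M+1)}$ over $[v_i,v_{J+1}]$ is at most $2L_i^2e^{-L_i/2}$. These intervals cover a half-line, and the bounds are summable because $L_i\ge i^2$. So $S_{-(M+1)}$ is bounded, a contradiction. Therefore $d_-\le M+1$, and Theorem \ref{even} is proved.\qed

\end{document}
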